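\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ch}{\mathbf{1}}

\begin{document}
\title{A Classification of the Local Statistics of Stable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which local statistics are possible for a stable set, and for a function with $f(pn)=-f(n)$ for almost all $n$. Translation and dilation each impose a constraint, and we prove that there are no others. Every random process obeying the two constraints is realized in natural density, by a sequence which is stable uniformly for multipliers up to $(\log x)^{1-\e}$. This range is essentially sharp: using a zero-free half-plane for Dirichlet $L$-functions, we show that a set which is stable up to all powers of $\log x$ satisfies the Matom\"aki--Radziwi\l\l{} theorem. It follows that Hildebrand's conjecture on strings of length $k$ fails even for sets which are locally Gowers uniform of order $k-2$, and that the three-set theorem of Tao and Ter\"av\"ainen is best possible. For each even $k\ge4$ we also obtain a deterministic analogue of the Liouville function which satisfies Chowla's conjecture in all orders below $k$ and violates it in order $k$.
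\end{abstract}
\maketitle

\section{Introduction}

Erd\H{o}s's question about consecutive $n^\e$-smooth numbers was settled by Hildebrand (\cite{Hil85}) using a single feature of these numbers. Call $\cS\subset\N$ \emph{stable} if, for each $m$, the integers $n$ with $\ch_\cS(mn)\ne\ch_\cS(n)$ have density $0$. Confirming a conjecture of Balog, Hildebrand proved that a stable set of positive lower density contains two consecutive integers a positive proportion of the time. In \cite{Hil89} he obtained $k\ge 3$ consecutive integers when the lower density exceeds $1-\frac1{k-1}$, and he proposed the following.

\begin{conj}[\cite{Hil89}]\label{conj}
If $\cS$ is stable and $\underline d(\cS)>0$, then for every $k$ the set $\cS\cap(\cS+1)\cap\dots\cap(\cS+k-1)$ has positive lower density.
\end{conj}

McNamara (\cite{McN}) disproved this, with a set of density $\frac12$ when $k=3$. His set is locally almost periodic. The smooth numbers are not: by the Matom\"aki--Radziwi\l\l{} theorem (\cite{MR}) they have the expected density in each fixed residue class within almost all short intervals. Sets with this property are called \emph{uniformly distributed in short intervals}, and more is known about them.

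\begin{thm}[{\cite[Theorem 1.8]{TT19}}]\label{TT}
Let $\cS_1,\cS_2,\cS_3$ be stable and uniformly distributed in short intervals, with positive densities $\delta_1,\delta_2,\delta_3$. If $\delta_1+\delta_2+\delta_3>1$, then the $n$ with $n+j\in\cS_j$ for $j=1,2,3$ have positive lower density.
\end{thm}

These results leave open what stability actually implies, either alone or together with pseudorandomness in short intervals. In this paper we describe all of its consequences for local statistics.

Fix a finite set $\Sigma$ and permutations $\tau_1,\tau_2,\dots$ of $\Sigma$ with $\tau_{mn}=\tau_m\tau_n$. We call $f\colon\N\to\Sigma$ \emph{$\tau$-stable} if $\{n\colon f(mn)\ne\tau_mf(n)\}$ has density $0$ for each $m$. There are two main examples:
\begin{enumerate}
\item $\Sigma=\{0,1\}$ and every $\tau_m$ is the identity, which gives stable sets;
\item $\Sigma=\{\pm1\}$ and $\tau_m$ is multiplication by the Liouville function $\lambda(m)$.
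\end{enumerate}
Let $(\omega,F)$ be a random element of $\widehat\Z\times\Sigma^\Z$, where $\widehat\Z$ denotes the profinite integers. We say that $f$ \emph{has statistics} $(\omega,F)$ if for all $a,q,\ell$ and all $\sigma_{-\ell},\dots,\sigma_\ell\in\Sigma$,
\begin{multline}\label{stat}
d\big(\{n\equiv a \bmod q\colon f(n+h)=\sigma_h\text{ for }|h|\le\ell\}\big)\\
=\Pb\big(\omega\equiv a\bmod q,\ F(h)=\sigma_h\text{ for }|h|\le\ell\big).
\end{multline}
We call $(\omega,F)$ a \emph{$\tau$-model} if
\begin{enumerate}[(M1)]
\item $\big(\omega+1,(F(h+1))_h\big)$ has the same law as $(\omega,F)$;
\item for each $m$, the law of $\big(\omega/m,(\tau_m^{-1}F(mh))_h\big)$ conditioned on $m\mid\omega$ is the law of $(\omega,F)$.
\end{enumerate}
By (M1), $\omega$ is Haar distributed. These axioms are familiar from work on the Liouville function; see \cite{Tao16}, \cite{FH}, and especially Sawin (\cite{Saw}), who constructed exotic models as abstract dynamical systems. Our main theorem is that every model comes from an actual sequence.

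\begin{thm}\label{main}
A random pair $(\omega,F)$ is the statistics of some $\tau$-stable function if and only if it is a $\tau$-model. Given a $\tau$-model, the function $f$ can be chosen so that, for all $m\ge1$ and $x\ge2$,
\begin{equation}\label{rate}
\frac1x\,|\{n\le x\colon f(mn)\ne\tau_mf(n)\}|\lesssim\frac{m\log^2(2m)}{\log x}.
\end{equation}
\end{thm}

This turns Hildebrand's problem, for any pattern and any density, into an equivalent problem about random processes. It also shows that the strong and weak forms of the problem have the same answer.

\begin{cor}\label{transfer}
Let $h_1,\dots,h_k$ be integers and let $\delta>0$. The following are equivalent.
\begin{enumerate}[(a)]
\item Some stable set has $\underline d(\cS)\ge\delta$ and $\underline d\big(\bigcap_j(\cS-h_j)\big)=0$.
\item Some $\{0,1\}$-valued model with trivial $\tau$ has $\Pb(F(0)=1)\ge\delta$ and $\Pb(F(h_1)=\dots=F(h_k)=1)=0$.
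\item Some stable set has $d(\cS)\ge\delta$ and $\bigcap_j(\cS-h_j)=\emptyset$.
\end{enumerate}
\end{cor}

The bound \eqref{rate} is nontrivial for $m$ almost as large as $\log x$. Beyond the powers of $\log x$ the picture changes. Say that $\cS$ is \emph{stable up to $(\log x)^K$} if
\begin{equation}\label{upto}
\max_{p\le(\log x)^K}\frac1x\,|\{n\le x\colon\ch_\cS(pn)\ne\ch_\cS(n)\}|\lesssim_K\frac1{\log\log\log x}
\end{equation}
for large $x$. The $n^\e$-smooth numbers have this property for every $K$.

\begin{thm}\label{range}
Suppose that $\cS$ has a density and is stable up to $(\log x)^K$ for every $K$. Then $\cS$ is uniformly distributed in short intervals. In particular, if $d(\cS)>\frac13$ then $\underline d\big(\cS\cap(\cS+1)\cap(\cS+2)\big)>0$.
\end{thm}

No multiplicative function appears in this statement. On the other hand, Theorem \ref{main} gives a set of density $\frac12$, stable up to $(\log x)^K$ for every $K<1$, in which strings of length $3$ have density $0$ (Remark \ref{mcn}). So the range in \eqref{rate} is optimal apart from the exponent of $\log x$, and counterexamples of McNamara's kind cease to exist among the powers of $\log x$. We do not decide whether Conjecture \ref{conj} holds at all densities for the sets of Theorem \ref{range}.

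The proof of Theorem \ref{range}, and no other proof in this paper, uses the following result from a recent preprint. Any fixed zero-free half-plane would serve.

\begin{thm}[{\cite[Theorem 1.1]{QRH}}]\label{qrh}
No Dirichlet $L$-function has a zero with $\operatorname{Re}s>\frac78$.
\end{thm}

One might hope to repair Conjecture \ref{conj} by assuming pseudorandomness instead. Call a bounded function $g$ \emph{locally uniform of order $s$} if for all $a$ and $q$
\[
\lim_{H\to\infty}\limsup_{x\to\infty}\frac1x\sum_{n\le x}\big\|h\mapsto g(n+h)\ch_{n+h\equiv a\bmod q}\big\|_{U^s[H]}=0.
\]
We apply the term to a set $\cS$ by taking $g=\ch_\cS-d(\cS)$. Order $1$ is uniform distribution in short intervals, and order $2$ is local Fourier uniformity.

\begin{thm}\label{uniform}
Let $k\ge3$ and $s\ge1$.
\begin{enumerate}[(a)]
\item There is a stable set of positive density which is locally uniform of order $k-2$ and contains no $k$ consecutive integers.
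\item There is a stable set of density at least $1-72s^2\frac{\log k}k$ which is locally uniform of order $s$ and contains no $k$ consecutive integers.
\item The conclusion of Theorem \ref{TT} can fail for any positive $\delta_1,\delta_2,\delta_3$ with $\delta_1+\delta_2+\delta_3\le1$, and the set of $n$ there can be empty.
\end{enumerate}
\end{thm}

We remark that Tao's argument in \cite{Tao17} gives the expected logarithmic density of strings of length $k$ once the order of uniformity is $k-1$, so the order in (a) is the largest possible. Tao and Ter\"av\"ainen identified local Bohr sets as the potential obstacle to improving Theorem \ref{TT}, and expected that such sets are never stable. Part (c) shows that they can be.

Finally we turn to the Liouville function. The logarithmic Chowla conjecture in odd orders (\cite{TT18}) and in order two (\cite{Tao16}, now known with ordinary averages \cite{Two}) was proved from the relation $\lambda(pn)=-\lambda(n)$ at small primes, together with estimates in short intervals. McNamara gave a function satisfying this relation almost always and violating Chowla's conjecture, but it also violates the Matom\"aki--Radziwi\l\l{} theorem. The next result shows that the relation yields no further order, even if all lower orders are assumed.

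\begin{thm}\label{liouville}
For each even $k\ge4$ there is $f\colon\N\to\{\pm1\}$ with the following properties.
\begin{enumerate}[(a)]
\item For every $p$, we have $f(pn)=-f(n)$ outside a set of density $0$.
\item $f$ is locally uniform of order $k-2$.
\item For distinct $h_1,\dots,h_j$, the mean of $f(n+h_1)\cdots f(n+h_j)$ exists. It is $0$ if $j$ is odd or $1\le j<k$, and it is nonzero for some choice of shifts with $j=k$.
\item $f$ has topological entropy zero. Since $f$ correlates with itself, it violates Sarnak's conjecture.
\end{enumerate}
\end{thm}

The constructions in \cite{McN} use the functions $n^{iT}$, following \cite{MRT}. Along sparse sequences of scales these functions also produce polynomial processes (\cite{GLR}). Our construction instead rests on the amenability of the affine group, in the spirit of Ornstein and Weiss (\cite{OW}). We keep McNamara's idea of passing gradually from one construction to the next as $n$ grows.

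\section*{Notation}
We write $d$ and $\underline d$ for natural density and lower density, and $A\lesssim B$ or $A=O(B)$ for $|A|\le CB$. The letter $p$ is always a prime and $v_p$ is the $p$-adic valuation. We put $\T=\mathbb R/\Z$ and $e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance to the nearest integer. The norm $\|\cdot\|_{U^s[H]}$ is the Gowers norm on $\{1,\dots,H\}$.

\section{Proof of the Main Theorem}\label{mainsec}

The idea is to fill long blocks of integers with independent samples of the model, obtaining a sequence $G$ with the right statistics and no stability. We then define $f(n)$ to be $\tau_r^{-1}G(rn)$, where $r=r(n)$ is a divisor of a very composite number. If $r(n+1)=r(n)$ for most $n$, then (M2) shows that $f$ keeps the statistics of $G$. If $r(mn)=r(n)/m$ for most $n$, then $f$ is stable. Both requirements say that related integers should use the same block. To arrange this we let each $n$ choose a block at random, with all choices coupled by a standard device (see \cite{KT}, \cite{AS}).

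\begin{lem}\label{couple}
Let $(E_B)$ be a countable family of independent exponential random variables of mean $1$. For a finitely supported probability vector $w$, let $B(w)$ be the index which minimizes $E_B/w(B)$. Then
\[
\Pb(B(w)=B)=w(B)\qquad\text{and}\qquad\Pb(B(w)\ne B(w'))\le\|w-w'\|_1.
\]
\end{lem}
\begin{proof}
Among independent exponential variables, each is the smallest with probability proportional to its rate. This gives the first formula. Put $u=\min(w,w')$ and $v=\max(w,w')$. If $E_B/u(B)<E_{B'}/v(B')$ for all $B'\ne B$, then $B(w)=B(w')=B$. This event has probability at least $u(B)/\|v\|_1$. Hence the two choices agree with probability at least $\|u\|_1/\|v\|_1\ge1-\|w-w'\|_1$.
\end{proof}

Fix a $\tau$-model $(\omega,F)$. For $i\ge1$ let
\[
Q_i=\prod_pp^{k(i,p)},\qquad k(i,p)=\Big\lfloor\frac{2^i}{400\,p\log^2p}\Big\rfloor.
\]
Every fixed integer divides $Q_i$ for large $i$. Since $\sum_p1/(p\log p)<2$, we have $\log Q_i\le2^i/200$. For $n\ge8$ put
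\[
\theta_i(n)=\max\Big(0,\,1-\Big|\frac{\log\log n}{\log2}-i\Big|\Big),
\]
so that $\sum_i\theta_i(n)=1$. We call the level $i$ \emph{active} at $n$ if $\theta_i(n)>0$. At most two levels are active at $n$, and they satisfy
\begin{equation}\label{active}
2^{i-1}<\log n<2^{i+1},\qquad Q_i\le n^{1/100}.
\end{equation}

A \emph{block of level $i$} is an interval $B=[bQ_i^2,(b+1)Q_i^2)$ with $b\ge0$ an integer. Blocks of different levels are regarded as distinct. To each block we attach an exponential variable $E_B$ of mean $1$, and a sample $F_B$ of $F$ conditioned on $\omega\equiv0\bmod Q_i^2$. All of these are independent. We set
\[
G_i(bQ_i^2+h)=F_B(h)\qquad(0\le h<Q_i^2).
\]

Let $u_{i,n}$ be the distribution of the block of level $i$ containing $rn$, where $r$ is a uniformly random divisor of $Q_i$. Let $w_n=\sum_i\theta_i(n)u_{i,n}$. We call the blocks in the support of $w_n$ the \emph{candidates} for $n$, and we say that $n$ \emph{chooses} $B(w_n)$. By \eqref{active} a candidate has length less than $n$, so it contains $rn$ for exactly one $r$. If $n$ chooses the block of level $i$ containing $rn$, we define
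\[
f(n)=\tau_r^{-1}G_i(rn).
\]
The pair $(i,r)$ is independent of the samples $F_B$. Its law is obtained by picking $i$ with probability $\theta_i(n)$ and then a uniform divisor of $Q_i$. For $n<8$ we define $f(n)$ arbitrarily. We now show that the random function $f$ almost surely has the required properties.

\begin{claim}\label{cl1}
For $n\ge8$ and $m\ge1$ we have $\Pb\big(f(mn)\ne\tau_mf(n)\big)\lesssim m\log^2(2m)/\log n$.
\end{claim}
\begin{proof}
Suppose $n$ and $mn$ choose the same block, of level $i$, with divisors $r$ and $r'$. This block has length less than $n$ and contains both $rn$ and $r'mn$. Hence $r=r'm$, and
\[
f(mn)=\tau_{r'}^{-1}G_i(rn)=\tau_mf(n).
\]
By Lemma \ref{couple} it therefore suffices to bound
\[
\|w_n-w_{mn}\|_1\le\sum_i|\theta_i(n)-\theta_i(mn)|+\sum_i\theta_i(n)\|u_{i,n}-u_{i,mn}\|_1.
\]
The first sum is $O(\log m/\log n)$. In the second, $\|u_{i,n}-u_{i,mn}\|_1$ is at most twice the proportion of $r\mid Q_i$ for which $mr\nmid Q_i$. This proportion is at most
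\[
\sum_p\frac{v_p(m)}{k(i,p)+1}\le\frac{400}{2^i}\sum_pv_p(m)\,p\log^2p\le\frac{400\,m\log^2m}{2^i}.
\]
The claim follows from \eqref{active}.
\end{proof}

\begin{claim}\label{cl2}
Fix $a,q,\ell$ and $(\sigma_h)$ as in \eqref{stat}, and let $\pi$ be the right side of \eqref{stat}. The expected number of $n\le x$ in the set on the left side is $(\pi+o(1))x$.
\end{claim}
\begin{proof}
Implied constants may depend on $\ell$, and $h$ always ranges over $|h|\le\ell$. For $r\mid Q_i$, call $n$ \emph{bad for $(i,r)$} if $r(n-\ell)$ and $r(n+\ell)$ lie in different blocks of level $i$. This property has period $Q_i^2/r$ in $n$ and holds for a proportion at most $2\ell/Q_i$ of a period. Put
\[
\beta(n)=\sum_i\theta_i(n)\,\E_{r\mid Q_i}\ch_{n\text{ is bad for }(i,r)}.
\]
Then $\|w_n-w_{n+h}\|_1\lesssim\beta(n)+1/n$. By Lemma \ref{couple}, all the $n+h$ choose the same block as $n$, except with probability $O(\beta(n)+1/n)$.

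Suppose they do. Let the block have level $i$, and let $r$ and $r'$ be the divisors used by $n$ and $n+h$. Then $|r-r'|\,n\le Q_i^2+\ell Q_i$, which forces $r=r'$ when $n$ is large. Thus
\[
f(n+h)=\tau_r^{-1}G_i(rn+rh)\qquad\text{for all }h.
\]

Now fix $(i,r)$ for which $n$ is not bad. The points $rn+rh$ lie in one block. By (M1), the word $(G_i(rn+rh))_h$ has the law of $(F(rh))_h$ conditioned on $\omega\equiv rn\bmod Q_i^2$. This condition says that $r\mid\omega$ and $\omega/r\equiv n\bmod Q_i^2/r$. By (M2), the probability that $\tau_r^{-1}G_i(rn+rh)=\sigma_h$ for all $h$ is therefore
\[
\pi_{i,r}(n)=\Pb\big(F(h)=\sigma_h\text{ for all }h\ \big|\ \omega\equiv n\bmod Q_i^2/r\big).
\]
The choice of block is independent of the $G_i$, so
\[
\Pb\big(f(n+h)=\sigma_h\text{ for all }h\big)=\sum_i\theta_i(n)\,\E_{r\mid Q_i}\pi_{i,r}(n)+O\big(\beta(n)+1/n\big).
\]

Split $[\sqrt x,x]$ into intervals of length about $x^{1/4}$. On each of them at most three levels are active, and each $\theta_i$ varies by $o(1)$. The corresponding $Q_i$ tend to infinity with $x$, are at most $x^{1/100}$, and are multiples of $q$. It follows that $\beta$ has average $o(1)$ on the interval. Also $\ch_{n\equiv a\bmod q}\,\pi_{i,r}(n)$ has period $Q_i^2/r$, and its average over a period is exactly $\pi$, because $\omega$ is Haar distributed. Summing over the intervals proves the claim.
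\end{proof}

\begin{claim}\label{cl3}
Almost surely $f$ satisfies \eqref{stat} and \eqref{rate}.
\end{claim}
\begin{proof}
Let $\xi_n$ be either the indicator of the set in \eqref{stat}, or the indicator of $f(mn)\ne\tau_mf(n)$ for one value of $m\le\log x$. For $n\le x$, the variable $\xi_n$ is determined by the pairs $(E_B,F_B)$ attached to the candidates of boundedly many integers up to $x^2$.

By \eqref{active}, an integer up to $x^2$ has at most $2x^{1/50}$ candidates. A block of level $i$ is a candidate for at most $Q_i^3$ integers, and for the blocks in question $Q_i^3\le x^{3/50}$. Hence $\xi_n$ is independent of $\xi_{n'}$ for all but $O(x^{0.08})$ values of $n'\le x$. The variance of $\sum_{n\le x}\xi_n$ is thus $O(x^{1.08})$. By Chebyshev's inequality, this sum is within $x^{0.9}$ of its mean except with probability $O(x^{-0.72})$.

This bound, multiplied by $\log x$, is summable over perfect squares $x$. The Borel--Cantelli lemma and Claims \ref{cl1} and \ref{cl2} now show that, almost surely, each of the countably many statements \eqref{stat} holds along the squares, and \eqref{rate} holds for all large squares $x$ and all $m\le\log x$. Both statements pass from squares to general $x$ by monotonicity of the counts. Finally, \eqref{rate} is trivial when $m>\log x$ or $x$ is bounded.
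\end{proof}

It remains to check that the axioms are necessary. This is well known, and we record it in the form needed for Corollary \ref{transfer}.

\begin{lem}\label{converse}
Let $f$ be $\tau$-stable, and suppose $y_j\to\infty$ and $x_j/y_j\to\infty$. Pick $n\in(y_j,x_j]$ with probability proportional to $1/n$. Then every weak limit point of the law of $\big(n,(f(n+h))_h\big)\in\widehat\Z\times\Sigma^\Z$ is a $\tau$-model.
\end{lem}
\begin{proof}
The law of $n+1$ is within $o(1)$ of the law of $n$ in total variation, which gives (M1). So is the law of $n'=n/m$ conditioned on $m\mid n$. For fixed $h$ we have $\tau_m^{-1}f(n+mh)=f(n'+h)$ unless $n'$ lies in a fixed set of density $0$, and this has probability $o(1)$. That gives (M2).
\end{proof}

If $f$ has statistics $(\omega,F)$, then by partial summation the limit in Lemma \ref{converse} is $(\omega,F)$. This completes the proof of Theorem \ref{main}.

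\begin{proof}[Proof of Corollary \ref{transfer}]
Clearly (c) implies (a). Assume (a). There are $x_j\to\infty$ such that the intersection has $o(x_j)$ elements up to $x_j$. Let $x_j/y_j$ tend to infinity slowly enough. Then the weights of Lemma \ref{converse} give the intersection mass $o(1)$, and give $\cS$ mass at least $\delta-o(1)$. Any limit point is a model as in (b).

Assume (b). Theorem \ref{main} gives a stable set $\cS$ with $d(\cS)\ge\delta$ for which the intersection has density $0$. Delete $n+h_1$ from $\cS$ for each $n$ in the intersection. This preserves stability and density, and gives (c).
\end{proof}

\section{Proof of Theorem \ref{range}}

We use the decomposition of frequencies introduced by Matom\"aki and Radziwi\l\l{} (\cite{MR}). Their factorization of Dirichlet polynomials is replaced by the Tur\'an--Kubilius inequality, for which \eqref{upto} is enough. Theorem \ref{qrh} lets us stop at primes of size $(\log X)^{O(1)}$. We make repeated use of the mean value theorem (\cite[Theorem 9.1]{IK})
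\begin{equation}\label{mvt}
\int_{-U}^U\Big|\sum_{n\le N}a_nn^{-it}\Big|^2dt\lesssim(U+N)\sum_{n\le N}|a_n|^2.
\end{equation}

A set as in the theorem is stable, so the last assertion follows from the first and Theorem \ref{TT}. To treat a residue class $a\bmod q$, we use stability to divide out $\gcd(a,q)$ and then expand in Dirichlet characters. It thus suffices to show that
\[
g=(\ch_\cS-d(\cS))\chi
\]
has small averages on almost all short intervals, for each fixed character $\chi$. Fix a smooth function $\psi\colon(0,\infty)\to[0,1]$ of compact support with $\psi=1$ on $[\frac12,3]$, and put
\[
a_n=g(n)\psi(n/X),\qquad A(t)=\frac1X\sum_na_nn^{-it}.
\]
Implied constants may depend on $\chi$ and $\psi$.

\begin{lem}\label{key}
For large $H$ we have $\displaystyle\limsup_{X\to\infty}\int_{|t|\le X/H}|A(t)|^2dt\lesssim\frac1{\log\log H}$.
\end{lem}

We first deduce the theorem. Put $T=X/H$ and $W(z)=\sum_{z<n\le ze^{1/T}}a_n$. By Plancherel's theorem,
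\[
\int_0^\infty\Big|\frac{W(z)}H\Big|^2\frac{dz}z\lesssim\int_{\mathbb R}|A(t)|^2\min\Big(1,\frac{T^2}{t^2}\Big)dt.
\]
By \eqref{mvt} on dyadic ranges, the part with $|t|>X/\sqrt H$ is $O(1/H)$. The rest is bounded by Lemma \ref{key} with $\sqrt H$ in place of $H$. For $x\in[X,2X]$ we have
\[
\sum_{x<n\le x+H^2}g(n)=T\int_x^{x+H^2}W(z)\frac{dz}z+O(H).
\]
By Cauchy--Schwarz, the mean absolute value of the left side over $x\in[X,2X]$ is $o(H^2)$, as $X\to\infty$ and then $H\to\infty$. Summing over dyadic $X$ gives the theorem.

We now prove Lemma \ref{key} in three steps. Fix $K\ge200$ and a large $H$, and let $X\to\infty$. Put $\Lambda_i=(\log H)^{4^{i-1}/3}$ for $1\le i<J$, where $J-1$ is the last index for which this formula gives $\Lambda_{J-1}^4\le40\log\log X$. Put $\Lambda_J=40\log\log X$. Then
\begin{equation}\label{ladder}
\Lambda_{i-1}^4\le\Lambda_i\le\Lambda_{i-1}^{16}\quad(2\le i\le J),\qquad J\lesssim\log\log\log\log X.
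\end{equation}
For $i<J$, the primes of \emph{rank} $i$ are those with $\Lambda_i<\log p\le\Lambda_i^2$. The primes of rank $J$ are those with $(\log X)^{40}<p\le(\log X)^K$, and they also satisfy $\Lambda_J<\log p\le\Lambda_J^2$. Let $\cL_i$ be the sum of the reciprocals of the primes of rank $i$. By Mertens' theorem $\cL_i\ge1$ and
\begin{equation}\label{sumL}
\sum_{i\le J}\frac1{\cL_i}\lesssim\frac1{\log\log H}+\frac1{\log K}.
\end{equation}
Divide the range of rank $i$ into \emph{cells} $I=(Y,(1+1/\cL_i)Y]$, truncating the last one. There are at most $\Lambda_i^3$ cells. For a cell $I$ with left endpoint $Y$, let
\[
D_I(t)=\frac1Y\sum_{p\in I}\chi(p)p^{-it},\qquad M_I(t)=\frac YX\sum_mg(m)\psi(Ym/X)m^{-it}.
\]
By \eqref{mvt},
\begin{equation}\label{M}
\int_{|t|\le X/Y}|M_I(t)|^2dt\lesssim1.
\end{equation}

\begin{claim}\label{factor}
For each $i\le J$ we have $A=\cL_i^{-1}\sum_ID_IM_I+R_i$, where the sum is over the cells of rank $i$ and
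\[
\int_{|t|\le X}|R_i(t)|^2dt\lesssim\frac1{\cL_i}+\eta.
\]
Here $\eta$ does not depend on $i$, and $J\eta\to0$ as $X\to\infty$.
\end{claim}
\begin{proof}
Let $\nu(n)$ be the number of primes of rank $i$ dividing $n$. Let $b(n)$ be the number of these primes for which $\ch_\cS(n)\ne\ch_\cS(n/p)$. For $p\in I$ we have $\psi(pm/X)=\psi(Ym/X)+O(1/\cL_i)$. Hence $R_i(t)=X^{-1}\sum_{n\le CX}r_nn^{-it}$ for a constant $C$, with
\[
r_n\lesssim\frac{|\nu(n)-\cL_i|}{\cL_i}+\frac{\nu(n)}{\cL_i^2}+\frac{b(n)}{\cL_i}.
\]
The Tur\'an--Kubilius inequality gives $\sum_{n\le CX}(\nu(n)-\cL_i)^2\lesssim X\cL_i$. Applying \eqref{upto} at the scales $CX/p$, with exponent $K+1$, gives $\sum_{n\le CX}b(n)\lesssim\eta X\cL_i$, where $\eta=C_K/\log\log\log X$ and $C_K$ depends only on $K$ and $\cS$. Since $b\le\nu$, we have $b^2\le2\cL_ib+4(\nu-\cL_i)^2$. Thus $\sum|r_n|^2\lesssim X(1/\cL_i+\eta)$, and the claim follows from \eqref{mvt} and \eqref{ladder}.
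\end{proof}

Theorem \ref{qrh} and the partial fraction expansion of $L'/L$ show that, apart from the possible pole at $s=1$, the function $\frac{L'}L(s,\chi)$ is $O\big(\log(2+|s|)/(\operatorname{Re}s-\frac78)\big)$ for $\frac78<\operatorname{Re}s\le2$. Apply Perron's formula, move the contour to $\operatorname{Re}s=\frac78+1/\log Y$, and use partial summation. For every cell of rank $J$ and all $|t|\le X$ this gives
\begin{equation}\label{primes}
D_I(t)\lesssim\frac{\ch_{\chi\text{ principal}}}{(1+|t|)\log Y}+Y^{-1/8}\log^2X
\lesssim\frac{\ch_{\chi\text{ principal}}}{(1+|t|)\log Y}+Y^{-3/40}.
\end{equation}

\begin{claim}\label{low}
We have $\int_{|t|\le(\log X)^K}|A(t)|^2dt\lesssim1/\log K+o(1)$.
\end{claim}
\begin{proof}
Suppose $\chi$ is principal, of modulus $q$. By stability,
\[
\sum_{n\le x}g(n)=\sum_{u\mid q}\mu(u)\sum_{m\le x/u}\big(\ch_\cS(um)-d(\cS)\big)=o(x).
\]
Hence $A(t)=o(1)$ uniformly for $|t|\le K$, and we may discard this range when $\chi$ is principal.

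For any $\chi$, on what remains, \eqref{primes} gives $D_I(t)\lesssim1/(K\log Y)+Y^{-3/40}$ for the cells of rank $J$. The sum of these bounds over the cells is $O(\cL_J^2/K)+o(1)$. By Claim \ref{factor}, \eqref{M} and Minkowski's inequality, the $L^2$ norm of $A$ there is $O(\cL_J/K+\cL_J^{-1/2})+o(1)$. Since $\cL_J=\log(K/40)+o(1)$, the claim follows.
\end{proof}

\begin{claim}\label{high}
The integral of $|A(t)|^2$ over $(\log X)^K\le|t|\le X/H$ is
\[
O\Big(\frac1{\log\log H}+\frac1{\log K}\Big)+o(1).
\]
\end{claim}
\begin{proof}
Put $\gamma_i=\frac1{16}-\sum_{i\le j<J}\Lambda_j^{-1/2}$, so that $\gamma_i\ge\frac1{20}$. Call $t$ \emph{$i$-small} if $|D_I(t)|\le Y^{-\gamma_i}$ for every cell of rank $i$. By \eqref{primes}, every $t$ in our range is $J$-small. Let $\mathcal T_i$ be the set of $t$ in the range which are $i$-small but not $j$-small for any $j<i$. By Claim \ref{factor} and Cauchy--Schwarz,
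\begin{equation}\label{Ti}
\int_{\mathcal T_i}|A|^2\lesssim\Lambda_i^6\max_I\Big(Y^{-2\gamma_i}\int_{\mathcal T_i}|M_I|^2\Big)+\frac1{\cL_i}+\eta,
\end{equation}
where the maximum is over the cells of rank $i$. When $i=1$ we have $Y\le H$. So \eqref{M} applies, and the first term is $O(\Lambda_1^6e^{-\Lambda_1/10})$.

Now let $i\ge2$ and fix a cell $I$ of rank $i$. For each $t\in\mathcal T_i$ there is a cell $I'$ of rank $i-1$, with left endpoint $Z$, such that $|D_{I'}(t)|>Z^{-\gamma_{i-1}}$. Put $\ell=\lceil\log Y/\log Z\rceil$. Then
\[
M_I(t)D_{I'}(t)^\ell=\frac Y{XZ^\ell}\sum_{n\le N}c_nn^{-it},\qquad N=\frac{C\,2^\ell XZ^\ell}Y\ge X,
\]
for a constant $C\ge1$. Here $|c_n|$ is at most $\ell!$ times the number of divisors of $n$ composed of primes from $I'$. Since $I'\subset(Z,2Z]$,
\[
\sum_{n\le N}|c_n|^2\le\ell!^2N\prod_{p\in I'}\sum_{j\ge0}\frac{2j+1}{p^j}\lesssim\ell!^2N.
\]
By \eqref{mvt} we get $\int_{|t|\le X}|M_ID_{I'}^\ell|^2\lesssim(2\ell)^{2\ell}$. Also $Z^{2\gamma_{i-1}\ell}\le Y^{2\gamma_{i-1}}Z$. Summing over $I'$, we obtain
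\[
\int_{\mathcal T_i}|M_I|^2\lesssim\Lambda_{i-1}^3\,e^{\Lambda_{i-1}^2}\,Y^{2\gamma_{i-1}}\max_{I'}(2\ell)^{2\ell}.
\]
We have $\ell\le2\log Y/\Lambda_{i-1}$, and hence $2\ell\le\Lambda_i^2$. By \eqref{ladder},
\[
(2\ell)^{2\ell}\le Y^{128(\log\Lambda_{i-1})/\Lambda_{i-1}},\qquad
\Lambda_i^6\Lambda_{i-1}^3e^{\Lambda_{i-1}^2}\le e^{2\Lambda_{i-1}^2}\le Y^{2/\Lambda_{i-1}^2}.
\]
For large $H$ the product of these two bounds is at most $Y^{\kappa}$, where $\kappa=\Lambda_{i-1}^{-1/2}=\gamma_i-\gamma_{i-1}$. The first term in \eqref{Ti} is therefore $\lesssim\max_IY^{-\kappa}\le e^{-\Lambda_{i-1}^3}$. We sum \eqref{Ti} over $i$ and use \eqref{sumL} and $J\eta\to0$.
\end{proof}

Adding Claims \ref{low} and \ref{high} and letting $K\to\infty$ proves Lemma \ref{key}, and with it Theorem \ref{range}.

\section{Applications of the Main Theorem}

All our examples are built from two processes. The first is a random polynomial, as in \cite{Saw}:
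\[
P(h)=\alpha_0+\alpha_1h+\dots+\alpha_sh^s,
\]
where $s\ge1$ and the $\alpha_j$ are independent and uniform in $\T$. A surjective endomorphism of a torus preserves Haar measure. Hence $P(h+1)$, $P(mh)$ and $P(h)+\frac12$ all have the same law as $P$, as processes in $h$. For the same reason, the values of $P$ at any $s+1$ distinct integers are independent and uniform.

The second is the process behind McNamara's example. Fix a prime $q$. For $z\in\widehat\Z$ with nonzero $q$-adic component, let $u(z)\in\mathbb F_q^\times$ be the last nonzero $q$-adic digit of $z$. The function $u$ is completely multiplicative. Take $\omega$ Haar distributed and $\zeta$ uniform in $\mathbb F_q^\times$, with $\omega,\zeta,P$ independent, and define the \emph{color} of $h$ by
\[
C(h)=\zeta\,u(\omega+h).
\]

\begin{lem}\label{models}
Let $\phi_c\colon\T\to\Sigma$ be measurable functions, indexed by $c\in\mathbb F_q^\times$, and put $F(h)=\phi_{C(h)}(P(h))$. Then $(\omega,F)$ is a model with trivial $\tau$. Suppose that $f$ has these statistics, and that $\Phi\colon\Sigma\to[-1,1]$ satisfies $\int_\T\Phi\circ\phi_c=0$ for every $c$. Then $\Phi\circ f$ is locally uniform of order $s$.
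\end{lem}
\begin{proof}
Axiom (M1) is clear. Conditioned on $m\mid\omega$, the element $\omega/m$ is Haar distributed and $C(mh)=\zeta u(m)\cdot u(\omega/m+h)$. Since $\zeta u(m)$ is again uniform, (M2) holds.

By \eqref{stat}, the second assertion says that the expected $U^s[H]$ norm of
\[
h\mapsto\Phi(F(h))\ch_{\omega+h\equiv a\bmod q'}
\]
tends to $0$ for all $a$ and $q'$. The $U^s[H]$ norm is bounded by a constant times the normalized $L^{2^s}$ norm. So, with an arbitrarily small error uniform in $H$, we may make two changes. We replace each $\Phi\circ\phi_c$ by a Fej\'er mean, which is a trigonometric polynomial with no constant term. We also set $C(h)=1$ whenever $q^v\mid\omega+h$, for a large fixed $v$, which makes $C$ periodic.

The function is now a combination, with bounded coefficients, of boundedly many phases $e(jP(h)+\beta h)$ with $j\ne0$ and $\beta$ rational. Almost surely $\alpha_s$ is irrational. By Weyl's theorem the $U^s[H]$ norm of each phase then tends to $0$, and dominated convergence finishes the proof.
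\end{proof}

\begin{rem}\label{mcn}
Take $q=3$, and let $F(h)=1$ exactly when $C(h)=1$. Any three consecutive integers receive both colors. Theorem \ref{main} therefore gives a set of density $\frac12$, satisfying \eqref{rate}, in which strings of length $3$ have density $0$.
\end{rem}

\begin{rem}
Dependence on $\omega$ is necessary for a counterexample to Conjecture \ref{conj}. If $F$ is independent of $\omega$ and $\tau$ is trivial, then (M2) says that $(F(mh))_h$ has the law of $F$. If also $\Pb(F(0)=1)>0$, Szemer\'edi's theorem gives an $m$ for which $F(m)=\dots=F(km)=1$ with positive probability. The same then holds for $m=1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{uniform}]
In each case we give a model, of the type in Lemma \ref{models}, in which the pattern has probability $0$. We realize it by Theorem \ref{main} and delete a set of density $0$, as in Corollary \ref{transfer}. The deletion changes neither the stability nor the statistics, and Lemma \ref{models} gives the local uniformity.

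(a) Take $s=k-2$ and a prime $q>k$. Choose points $z_c\in\T$, for $c\in\mathbb F_q^\times$, which satisfy no nontrivial linear relation with integer coefficients. Among $h=0,\dots,k-1$, at most one has $q\mid\omega+h$, and the others have distinct colors. Since $k\ge3$, some color occurs exactly once. Hence
\[
\Big\|\sum_{h=0}^{k-1}(-1)^h\binom{k-1}hz_{C(h)}\Big\|\ge\rho
\]
for some constant $\rho>0$, because there are only finitely many color patterns. Let $F(h)=1$ if $\|P(h)-z_{C(h)}\|<2^{-k}\rho$, and $F(h)=0$ otherwise. As $P$ has degree at most $k-2$, we have $\sum_h(-1)^h\binom{k-1}hP(h)=0$. The binomial coefficients sum to $2^{k-1}$, so we cannot have $F(0)=\dots=F(k-1)=1$.

(b) Take a prime $q\in(k/2,k]$ and put $\rho=9s^2(\log q)/q$. We may assume $4\rho<1$, since otherwise the empty set will do. Then $s+1\le q$. Choose the points $z_c\in\T$ independently and uniformly at random.

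Fix $\zeta$, the class of $\omega$ modulo $q$, and a polynomial $P_0$ of degree at most $s$ with coefficients in $q^{-s-2}\Z/\Z$. There are at most $q^{2+(s+1)(s+2)}\le q^{8s^2}$ choices. The $q-1$ values $h\in[0,q)$ with $q\nmid\omega+h$ have distinct colors. The probability that all of them satisfy $\|P_0(h)-z_{C(h)}\|>\rho$ is
\[
(1-2\rho)^{q-1}\le e^{-\rho q}=q^{-9s^2}.
\]
So we can fix the $z_c$ in such a way that this happens for none of the choices.

Every $P$ is within $(s+1)q^{-2}\le\rho$ of some $P_0$ at all integers in $[0,q)$. Let $F(h)=1$ if $\|P(h)-z_{C(h)}\|>2\rho$, and $F(h)=0$ otherwise. Then $F$ vanishes somewhere in $[0,q)$, and $\Pb(F(0)=1)=1-4\rho\ge1-72s^2(\log k)/k$.

(c) We use the Bohr sets suggested in \cite{TT19}. Take $s=1$ and arcs $V_1,V_3\subset\T$ of lengths $\delta_1,\delta_3$. The set $\{z\colon2z\notin V_1+V_3\}$ has measure $1-\delta_1-\delta_3$, so it contains a set $V_2$ of measure $\delta_2$. Let $\Sigma=\{0,1\}^3$ and $F(h)=(\ch_{V_j}(P(h)))_{j=1,2,3}$, and let $\cS_j$ be given by the $j$th coordinate of the resulting sequence. Since $P(1)+P(3)=2P(2)$, we never have $P(j)\in V_j$ for all three $j$.
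\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Take $s=k-2$. Let $\phi=1$ on $[-\frac14,\frac14)$ and $\phi=-1$ on the rest of $\T$, and put $F(h)=\phi(P(h))$. As $\phi(z+\frac12)=-\phi(z)$, the pair $(\omega,-F)$ has the same law as $(\omega,F)$. So the model of Lemma \ref{models} is also a $\tau$-model for $\tau_m=\lambda(m)$. Let $f$ be given by Theorem \ref{main} for this $\tau$. Then (a) holds, and (b) follows from Lemma \ref{models}.

Correlations of odd order vanish because $-F$ has the law of $F$. Those of order less than $k$ vanish because any $k-1$ values of $P$ are independent.

Now let $h_1,\dots,h_k$ be distinct. The integer vectors $(n_i)$ with $\sum_in_ih_i^j=0$ for $0\le j\le k-2$ are the multiples of one primitive vector $(c_i)$, and $c_i$ is proportional to $1/\prod_{j\ne i}(h_i-h_j)$. We have $\widehat\phi(0)=0$ and $\widehat\phi(n)=2\chi_4(n)/(\pi n)$ for $n\ne0$, where $\chi_4$ is the nonprincipal character modulo $4$. Expanding the Fej\'er means of $\phi$ and passing to the limit gives
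\[
\E\prod_{i=1}^kF(h_i)=\sum_{n\in\Z}\prod_{i=1}^k\widehat\phi(nc_i)
=\Big(\frac2\pi\Big)^k\prod_{i=1}^k\frac{\chi_4(c_i)}{c_i}\sum_{n\text{ odd}}\frac1{n^k}.
\]
This is nonzero if every $c_i$ is odd, that is, if the $2$-adic valuation of $\prod_{j\ne i}(h_i-h_j)$ does not depend on $i$. To arrange this, take as shifts the numbers $a$ and $a+2^{t_a}$ for $1\le a\le k/2$, where
\[
t_a=t-2\sum_{\substack{1\le b\le k/2\\ b\ne a}}v_2(a-b)
\]
and $t$ is large. Each of the $k$ products then has valuation $t$. This proves (c).

For (d) we alter $f$ on a set of density $0$, which does not affect (a), (b) or (c). Let $\mathcal W_L$ be the set of all words $(\phi(P(h)))_{0\le h<L}$. Such a word is determined by the position of $(\alpha_0,\dots,\alpha_s)\in[0,1)^{k-1}$ relative to $O_k(L^{k-1})$ hyperplanes, so $|\mathcal W_L|\lesssim_kL^{(k-1)^2}$. Subwords of these words are of the same form.

For each $L$, the windows of $f$ of length $L$ lie in $\mathcal W_L$ outside a set of density $0$. We can therefore partition $\N$ into intervals, with lengths tending to infinity slowly, such that the intervals on which $f$ is not such a word have a union of density $0$. Set $f=1$ on those intervals. Every sufficiently late window of length $L$ meets at most two intervals of the partition. Hence at most $L|\mathcal W_L|^2$ words of length $L$ occur infinitely often in $f$. The topological entropy of $f$ is thus at most $L^{-1}\log(L|\mathcal W_L|^2)$ for every $L$, and so it is zero.
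\end{proof}

\end{document}
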